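\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\curl}{curl}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\T}{{\bf T}}
\newcommand{\DA}{{\cal D}(A)}
\newcommand{\NL}{{\cal N}}
\newcommand{\words}[1]{\quad\hbox{#1}\quad}

\title{Optimal Error Bounds for Time-Delay Nudging\\ with Noisy Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider time-delay nudging for the two-dimensional Navier--Stokes equations, with observations made every $\delta$ units of time and corrupted by Gaussian noise of variance $\sigma^2$. Celik and Olson showed that, once outliers are discarded, the mean-square $H^1$ error is eventually $O(\sigma^2\log(1/\sigma))$ for small $\sigma$ and type-I interpolants. We remove the logarithm, the smallness of $\sigma$ and the restriction to type I. We then show that in their setting the exact order of the error is $\delta\sigma^2$. For $N$ sensors with noise variance $\varepsilon^2$, nudging yields an estimate with error $O(\min\{1,\delta\varepsilon^2/N\})$. If there is an unstable steady state, no method of data assimilation has a better worst-case rate.
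\end{abstract}

\noindent{\bf Keywords:} Discrete data assimilation, Navier--Stokes equations, minimax rates.

\noindent{\bf AMS subject classifications:} 35Q30, 37C50, 62C20, 76B75, 93C20.

\section{Introduction}

Data assimilation seeks to recover the state of an evolving system from a model of its dynamics and a stream of coarse, inexact measurements. In the nudging approach of Azouani, Olson and Titi~\cite{AOT} the measurements enter the model through a feedback term. Foias, Mondaini and Titi~\cite{FMT} adapted this approach to discrete observations with bounded errors by holding the feedback fixed between observation times. Celik and Olson~\cite{CO} added a step that discards outliers, which allowed them to treat Gaussian errors of variance $\sigma^2$. For type-I interpolants and small $\sigma$ they proved that the reference solution $U$ and its approximation $u$ satisfy
$$
\limsup_{t\to\infty}\E\big[\|U-u\|_{H^1}^2\big]=O\big(\sigma^2\log(1/\sigma)\big).
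$$
They also asked whether a similar result holds for type-II interpolants, the class that contains point measurements. The absence of a type-II theory for time-delay nudging, even without noise, had been noted in~\cite{COT}.

In this paper we answer that question and find the true size of the error. For both types of interpolant the error is $O(\sigma^2)$ for every $\sigma$, with no assumption on the law of the noise. Independent errors also average out. If the observations are $\delta$ apart, then under the hypotheses of \cite{CO} the error is bounded above and below by multiples of $\delta\sigma^2$. With a spectral filter and an outlier threshold of order $\delta^{-1/2}$, the bound $O(\delta\sigma^2)$ holds for both types and every $\sigma$. In the presence of an unstable steady state we show that no algorithm improves on this rate. Our conditions ask for about $G(\log G)^{1/2}$ sensors, where $G$ is the Grashof number, in place of the $G^2\log G$ needed in \cite{FMT,CO}.

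The logarithm by itself is easy to remove, because discarding an outlier never increases the observational error. The rest requires three further estimates. First, a type-II interpolant involves the $H^2$ norm of the error at the observation times, whereas the energy method controls only its time integral. We bridge this gap with an endpoint smoothing estimate for advection and diffusion. Second, we measure how strongly the solution depends on the most recent observation, which gives a discrete substitute for It\^o's formula. Third, we bound the bias caused by discarding outliers.

As in \cite{FMT,CO}, the reference solution obeys the incompressible Navier--Stokes equations
\begin{equation}\label{ns}
\frac{\partial U}{\partial t}+(U\cdot\nabla)U-\nu\Delta U+\nabla p=f,\qquad \nabla\cdot U=0
\end{equation}
on the torus $\T=[0,2\pi]^2$, with viscosity $\nu$ and a time-independent force $f$. Other algorithms for \eqref{ns} have been analyzed with unbounded noise. Bessaih, Olson and Titi~\cite{BOT} treat continuous-in-time nudging with white noise. For observations of Fourier modes, Sanz-Alonso and Stuart~\cite{SS} prove an $O(\sigma^2)$ bound for a truncated 3DVAR filter, and Olja\v{c}a, Br\"ocker and Kuna~\cite{OBK} prove almost sure bounds. Konen and Nickl~\cite{KN} show that a Bayesian estimator is asymptotically minimax on a fixed time interval. Our bounds concern a sequential method and are uniform in time.

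Section~\ref{prelim} sets up the problem and states our main result, Theorem~\ref{main}. Section~\ref{paths} contains the pathwise estimates and Section~\ref{expect} the upper bounds on the expectation. Section~\ref{lower} proves the lower bounds and ends with the questions we have not settled. Appendix~\ref{sensors} treats point measurements and local averages.

\section{Preliminaries}\label{prelim}

Let $H$ be the space of mean-zero divergence-free fields in $L^2(\T)$ and $P_H$ the orthogonal projection onto $H$. Set $V=H\cap H^1$, $A=-\Delta$, $\DA=H\cap H^2$ and $B(u,v)=P_H(u\cdot\nabla v)$. We write $|\cdot|$ for the $L^2$ norm of a scalar or vector field and $\|v\|=|\nabla v|$. The first eigenvalue of $A$ is $1$, so $|v|\le\|v\|\le|Av|$. Also $|\curl v|=\|v\|$ and $|\nabla\curl v|=|Av|$. The projection onto the Fourier modes with $|k|^2\le\lambda$ is $P_\lambda$. For $f\in H$, equation \eqref{ns} becomes
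\begin{equation}\label{nsf}
\frac{dU}{dt}+\nu AU+B(U,U)=f .
\end{equation}
Throughout, $U$ is a trajectory in the global attractor $\cal A$ and $G=|f|/\nu^2$. We use the following standard bounds; see \cite{CF,Rob}.

\begin{theorem}\label{apriori}
There is $\rho_A>0$, depending only on $\nu$ and $f$, such that for $s\le t$
$$
\|U\|\le\nu G,\qquad |AU|\le\rho_A\words{and}\int_s^t|AU|^2\le \nu G^2\big(1+\nu(t-s)\big).
$$
\end{theorem}

\begin{definition}
A linear operator $J_h\colon\DA\to H$ is a {\it type-II interpolant observable\/} if
$$
|\Phi-J_h\Phi|^2\le c_1h^2\|\Phi\|^2+c_2h^4|A\Phi|^2\words{for all}\Phi\in\DA .
$$
It is of {\it type I\/} if this holds with $c_2=0$.
\end{definition}

At the times $t_n=n\delta$ we observe $\widetilde J_hU(t_n)=J_hU(t_n)+\eta_n$. The $\eta_n$ are independent copies of a centered $H$-valued Gaussian variable $\eta$ with $\E|\eta|^2=\sigma^2$. The covariance of $\eta$ need not have finite rank. Given a threshold $M>0$, set
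$$
\widetilde J_h^oU(t_n)=\begin{cases}\widetilde J_hU(t_n)&\hbox{if }|\widetilde J_hU(t_n)|\le 2M,\\ 0&\hbox{otherwise.}\end{cases}
$$

\begin{definition}
The {\it modified nudging method\/} of \cite{CO} takes $u(0)=0$ and solves
\begin{equation}\label{nudge}
\frac{du}{dt}+\nu Au+B(u,u)=f+\mu\big(\widetilde J_h^oU(t_n)-J_hu(t_n)\big)\words{on}I_n=[t_n,t_{n+1}].
\end{equation}
\end{definition}

On each $I_n$ this is \eqref{nsf} with a constant force in $H$. By the standard regularity theory \cite[Chapter III]{Tem}, $u(t_n)\in\DA$ gives a unique solution in $C(I_n;\DA)\cap C^1(I_n;H)$. The method is therefore well defined for both types of interpolant. The main result of \cite{CO} reads as follows.

\begin{theorem}[Celik and Olson]\label{old}
Let $J_h$ be of type I and let $\eta$ have covariance of finite rank. For suitable $\mu$ and $M$ and small enough $h$ and $\delta$, there is a constant $K$ such that $\limsup_{t\to\infty}\E\|U-u\|^2\le K\sigma^2\log(1/\sigma)$ for all sufficiently small $\sigma$.
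\end{theorem}

Our hypotheses involve two absolute constants, a small $\kappa$ and a large $C_*$, which are fixed in the proofs. Put
$$
\Lambda=1+\log(\mu/\nu),\qquad \Gamma=\exp(C_*\Lambda\nu G^2/\mu)\words{and}\rho=\sup_{U\in\cal A}|J_hU|.
$$

\begin{definition}
The parameters $\mu$, $h$, $M$ and $\delta$ are {\it admissible\/} if
\begin{gather}
\mu\ge\nu\words{and}\Lambda G^2\le\kappa\mu^2/\nu^2,\label{Ha}\\
c_1\mu h^2\le\kappa\nu\words{and}c_2\mu^2h^4\le\kappa\nu^2,\label{Hb}\\
M\ge\rho\words{and}\Gamma\delta\big(\mu^2+\rho_A^2+\mu M^2/\nu\big)\le\kappa^2\nu.\label{Hc}
\end{gather}
\end{definition}

None of these conditions involves the noise. For large $G$ they allow $\mu/\nu$ and $h^{-2}$ to be of order $G(\log G)^{1/2}$. For $\mu\ge\Lambda\nu G^2$, which is the range treated in \cite{FMT,CO}, $\Gamma$ is bounded by an absolute constant. Note that \eqref{Ha} and \eqref{Hb} imply $\rho\le2\rho_A$.

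The part of an observational error that is felt during one step is measured by
$$
|\xi|_\delta^2=\big(\nu\delta A(I+\nu\delta A)^{-1}\xi,\xi\big).
$$
When $\nu\delta\le1$ we have
\begin{equation}\label{dnorm}
\tfrac12\nu\delta|\xi|^2\le|\xi|_\delta^2\le\min\big\{|\xi|^2,\ \nu\delta\|\xi\|^2\big\}.
\end{equation}
Below, $C$ and $c$ denote positive absolute constants that do not depend on $\kappa$, while $C_0$ and $c_0$ depend only on $\nu$, $f$ and $\mu$. All four may change from line to line.

\begin{theorem}\label{main}
There is an absolute constant $\alpha>0$ with the following property. Let $J_h$ be of type I or II and let the parameters be admissible. Then for every $\sigma\ge0$ and $t\ge0$,
\begin{equation}\label{mainbound}
\E\|U(t)-u(t)\|^2\le C\Gamma\Big\{\rho_A^2e^{-\alpha\mu t}+\frac\mu\nu\Big(\E|\eta|_\delta^2+\rho^2\,\Prob\{|\eta|>M\}\Big)\Big\}.
\end{equation}
Moreover,
\begin{equation}\label{nolog}
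\limsup_{t\to\infty}\E\|U-u\|^2\le C\Gamma\frac\mu\nu\,\sigma^2,
\end{equation}
and \eqref{nolog} holds for any random sequence with $\E|\eta_n|^2\le\sigma^2$, whether or not it is independent, centered or Gaussian.
\end{theorem}

Condition \eqref{Hc} lets the threshold grow as $\delta$ decreases. Indeed,
$$
M_\delta=\kappa\nu(2\Gamma\mu\delta)^{-1/2}
$$
satisfies \eqref{Hc} for all $\delta$ below some $\delta_0$ that depends only on $\nu$, $f$ and $\mu$.

\begin{corollary}\label{cor}
Assume \eqref{Ha} and \eqref{Hb}, and let $\delta\le\delta_0$ and $M=M_\delta$. Then for every $\sigma$,
$$
\limsup_{t\to\infty}\E\|U-u\|^2\le C_0\big(\E|\eta|_\delta^2+\delta\sigma^2\big)\le C_0\,\delta\,\E\|\eta\|^2.
$$
Suppose that \eqref{Hb} holds with $\kappa/2$ in place of $\kappa$, and that $J_h$ and $\widetilde J_h$ are replaced by $P_\lambda J_h$ and $P_\lambda\widetilde J_h$ with $\lambda=2\mu/(\kappa\nu)$. Then the limit superior is at most $C_0\delta\sigma^2$ for every $\sigma$.
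\end{corollary}

By dominated convergence $\E|\eta|_\delta^2\to0$ as $\delta\to0$. Thus frequent observations overcome noise of any size and any spatial regularity. The spectral filter $P_\lambda$ is the one used in \cite{COT} and in the computations of \cite{CO}. In the setting of Theorem~\ref{old} it is not needed.

\begin{theorem}\label{exact}
Let $J_h$ be of type I and let the parameters be admissible. There is $\varepsilon_0=c(\nu/\mu)^{1/2}$ such that $\sigma\log(1/(\nu\delta))\le\varepsilon_0M$ implies
$$
c_\phi\,\delta\,\E(\eta,\phi)^2\le\limsup_{t\to\infty}\E\|U-u\|^2\le C_0\,\delta\sigma^2
$$
for every eigenfunction $\phi$ of $A$ with $|\phi|=1$. Here $c_\phi>0$ depends only on $\nu$, $f$, $\mu$ and $\phi$.
\end{theorem}

In particular, if $\eta$ is $\sigma$ times a fixed Gaussian variable of unit variance, the error is of exact order $\delta\sigma^2$.

We finish this section with the inequalities we need. Those of Ladyzhenskaya and Agmon, $\|v\|_{L^4}^2\le C|v|\|v\|$ and $\|v\|_{L^\infty}^2\le C|v||Av|$, give
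\begin{equation}\label{Best}
|B(u,v)|+|B(v,u)|\le C\|u\||Av|.
\end{equation}
Splitting the Fourier series at $|k|^2=K\ge1$ gives the Br\'ezis--Gallouet inequality
\begin{equation}\label{BG}
\|v\|_{L^\infty}\le C\big\{(1+\log K)^{1/2}\|v\|+K^{-1/2}|Av|\big\}.
\end{equation}
Finally, let $X$ be a centered Gaussian variable in a Hilbert space with $\E|X|^2\le s^2$. Diagonalizing the covariance and using Jensen's inequality gives $\E\exp(|X|^2/(4s^2))\le\sqrt2$, so
\begin{equation}\label{tail}
\Prob\{|X|>m\}\le\sqrt2\,e^{-m^2/(4s^2)}.
\end{equation}

\section{Bounds on the Paths}\label{paths}

From now on the parameters are admissible. Write $w=u-U$, $w_n=w(t_n)$ and $\xi_n=\widetilde J_h^oU(t_n)-J_hU(t_n)$. Then
\begin{equation}\label{weq}
\frac{dw}{dt}+\nu Aw+\NL(w)=-\mu J_hw_n+\mu\xi_n\words{on}I_n,
\end{equation}
where $\NL(v)=B(U,v)+B(v,U)+B(v,v)$. In this section $\xi_n$ may be any sequence in $H$ with $|\xi_n|\le3M$. Set $\Omega=\curl U$ and
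$$
Q(v)=\mu\|v\|^2+\nu|Av|^2,\qquad Q_n=Q(w_n),\qquad q_n=\frac{\mu^2\delta}{\nu}|\xi_n|_\delta^2,\qquad R^2=\frac{\kappa\nu}{\delta}.
$$
Admissibility implies
\begin{equation}\label{small}
\nu\delta\le\mu\delta\le\frac{\mu^2\delta}\nu\le\kappa^2,\qquad \mu^2+\rho_A^2\le\kappa R^2,\qquad \mu\delta M^2\le\kappa^2\nu^2
\end{equation}
and
\begin{equation}\label{Jest}
\mu^2|\Phi-J_h\Phi|^2\le\kappa\nu Q(\Phi).
\end{equation}
If $J_h$ is of type I, the right side of \eqref{Jest} may be replaced by $\kappa\nu\mu\|\Phi\|^2$. We shall decrease $\kappa$ finitely many times.

Let $\|y\|_\delta^2=\|y\|^2+\nu\delta|Ay|^2$. In Fourier variables one sees that $|(\xi,Ay)|\le(\nu\delta)^{-1/2}|\xi|_\delta\|y\|_\delta$. Hence
\begin{equation}\label{young}
2\mu|(\xi,Ay)|\le\frac{\|y\|_\delta^2}{4\delta}+\frac{4\mu^2}{\nu}|\xi|_\delta^2.
\end{equation}

Our first lemma handles the delay as in \cite{FMT,CO}. It keeps $|AU|$ in the coefficient so that its time average can be used, as in \cite{JT,AOT}.

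\begin{lemma}\label{energy}
Suppose that on $[t_n,t_*]\subseteq I_n$ we have $\|v\|\le2R$ and
$$
\frac{dv}{dt}+\nu Av+\NL(v)=-\mu J_hv_n+g,\words{where}v_n=v(t_n),
$$
with $v$ continuous in $\DA$ and $g$ continuous in $H$. Then
$$
\frac{d\|v\|^2}{dt}+\frac54Q(v)\le a\|v\|^2+2(g,Av)+r.
$$
Here $a=C_1\Lambda|AU|^2/\mu$ with $C_1$ absolute, and $r\ge0$ satisfies
$$
\int_{t_n}^tr\le C\kappa\int_{t_n}^t\big(Q(v)+\delta|g|^2\big)+C\kappa\mu\delta\|v_n\|^2+\frac{C\mu^2\delta}\nu|v_n-J_hv_n|^2.
$$
\end{lemma}

\begin{proof}
Taking the curl shows that $(\NL(v),Av)=(v\cdot\nabla\Omega,\curl v)$. By \eqref{BG} with $K=\mu/\nu$,
$$
2|(\NL(v),Av)|\le C(\Lambda/\mu)^{1/2}Q(v)^{1/2}|AU|\|v\|\le\tfrac14Q(v)+a\|v\|^2.
$$
With $r=2\mu^2|v-J_hv_n|^2/\nu$ we also have
$$
-2\mu(J_hv_n,Av)\le-2\mu\|v\|^2+\tfrac12\nu|Av|^2+r.
$$
The differential inequality follows on pairing the equation with $2Av$. Next,
$$
\int_{t_n}^tr\le\frac{4\mu^2\delta}\nu|v_n-J_hv_n|^2+\frac{4\mu^2\delta^2}{\nu}\int_{t_n}^t\Big|\frac{dv}{ds}\Big|^2ds,
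$$
and \eqref{Best} gives $|dv/ds|\le CR|Av|+\mu\|v_n\|+\mu|v_n-J_hv_n|+|g|$. Since $\mu^2\delta^2/\nu\le\kappa\delta$ and $\delta R^2=\kappa\nu$, the bound on $\int r$ follows.
\end{proof}

Theorem~\ref{apriori}, \eqref{Ha} and \eqref{small} show that
\begin{equation}\label{aint}
\int_s^ta\le C_1\big(\Lambda\nu G^2/\mu+\kappa\mu(t-s)\big)\words{and}a_n:=\int_{I_n}a\le C_1\kappa.
\end{equation}

For a type-II interpolant the last term in the bound on $\int r$ contains $|Av_n|$. To control it we must gain two full derivatives from a force that lies only in $H$, while the advecting velocity may have $V$ norm of order $\delta^{-1/2}$. The next lemma does this by using the fact that the force is constant in time.

\begin{lemma}\label{smooth}
Let $0<t-s\le\delta$, let $b\in C([s,t];\DA)$ satisfy $\|b\|\le2R$, and let $g\in H$. The solution of
$$
\partial_t\theta+b\cdot\nabla\theta-\nu\Delta\theta=\curl g,\qquad\theta(s)=0
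$$
satisfies $|\theta(t)|^2+\nu\delta|\nabla\theta(t)|^2\le16\,\delta|g|_\delta^2/\nu$.
\end{lemma}

\begin{proof}
Let $S(\cdot,\cdot)$ be the solution operator of the homogeneous equation on mean-zero functions. For $[t',t'+\tau]\subseteq[s,t]$ put $y_j(\tau)=|(-\Delta)^{j/2}S(t'+\tau,t')F|$. The following energy estimates are justified by Galerkin approximation. After integrating the advection terms by parts, the Ladyzhenskaya and Agmon inequalities give
\begin{gather*}
(y_0^2)'+2\nu y_1^2=0,\qquad (y_1^2)'+2\nu y_2^2\le C\|b\|y_1y_2,\\
(y_2^2)'+2\nu y_3^2\le C\|b\|\big(y_1^{1/2}y_3^{3/2}+y_2y_3\big).
\end{gather*}
Since $y_2^2\le y_1y_3$, Young's inequality yields
$$
(y_1^2)'\le-\nu y_2^2+CR^2y_1^2/\nu\words{and}(y_2^2)'\le CR^4y_1^2/\nu^3.
$$
As $\tau R^2\le\kappa\nu$, the function $Y=y_0^2+\nu\tau y_1^2+\frac12\nu^2\tau^2y_2^2$ satisfies $Y'\le-(1-C\kappa)\nu y_1^2\le0$. Thus
$$
|(1-\nu\tau\Delta)S(t'+\tau,t')F|^2\le2Y(\tau)\le2|F|^2.
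$$
The adjoint of $S$ is the solution operator for the time-reversed field $-b$, so it obeys the same bound. By duality,
\begin{equation}\label{dual}
\max\big\{|S(t'+\tau,t')F|,\ |S(t'+\tau,t')^*F|\big\}\le\sqrt2\,|(1-\nu\tau\Delta)^{-1}F|.
\end{equation}

By density we may assume that $F=\curl g$ is smooth. Let $T_\tau=(1-\frac12\nu\tau\Delta)^{-1}$. Split the solution operator in Duhamel's formula at the midpoint and apply \eqref{dual} to each half. For any mean-zero $\varphi$ this gives
$$
|(\theta(t),\varphi)|=\Big|\int_0^{t-s}\big(S(t-\tfrac\tau2,t-\tau)F,\ S(t,t-\tfrac\tau2)^*\varphi\big)d\tau\Big|\le2\int_0^\delta|T_\tau F||T_\tau\varphi|\,d\tau.
$$
Now $\int_0^\delta(1+\frac12\nu\tau|k|^2)^{-2}d\tau\le2\delta/(1+\nu\delta|k|^2)$. Therefore
$$
\int_0^\delta|T_\tau F|^2d\tau\le\frac2\nu|g|_\delta^2\words{and}\int_0^\delta|T_\tau\varphi|^2d\tau\le2\delta|(1-\nu\delta\Delta)^{-1/2}\varphi|^2.
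$$
The Cauchy--Schwarz inequality gives $|(1-\nu\delta\Delta)^{1/2}\theta(t)|\le4(\delta/\nu)^{1/2}|g|_\delta$, as claimed.
\end{proof}

\begin{lemma}\label{sample}
There is an absolute constant $C_2\ge1$ such that $\|w\|\le R$ on $I_n$ implies
$$
\delta Q_{n+1}\le C_2\Big(\int_{I_n}Q(w)+\kappa\delta Q_n+q_n\Big).
$$
\end{lemma}

\begin{proof}
We have $\|u\|\le2R$, and $\omega=\curl w$ satisfies
$$
\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega=\curl g-w\cdot\nabla\Omega,\qquad g=\mu\xi_n-\mu w_n+\mu(w_n-J_hw_n).
$$
Fix $s\in[t_n,t_{n+1})$ and let $\theta$ be as in Lemma~\ref{smooth} with $b=u$ and $t=t_{n+1}$. By \eqref{dnorm}, \eqref{small} and \eqref{Jest},
$$
\delta\big(\mu|\theta(t_{n+1})|^2+\nu|\nabla\theta(t_{n+1})|^2\big)\le16\,\delta|g|_\delta^2/\nu\le C(q_n+\kappa\delta Q_n).
$$
The difference $\zeta=\omega-\theta$ has $\zeta(s)=\omega(s)$ and is forced only by $-w\cdot\nabla\Omega$, whose $L^2$ norm is at most $C\rho_A|Aw|$. Pair its equation with $\mu\zeta-\nu\Delta\zeta$ and use $|(u\cdot\nabla\zeta,\Delta\zeta)|\le C\|u\||\nabla\zeta||\Delta\zeta|$. Then $Z=\mu|\zeta|^2+\nu|\nabla\zeta|^2$ satisfies
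$$
\frac{dZ}{dt}\le CR^2|\nabla\zeta|^2+\mu^2|\zeta|^2+C\rho_A^2|Aw|^2\le\frac C\delta Z+C\rho_A^2|Aw|^2.
$$
Since $\delta\rho_A^2\le\nu$, Gronwall's inequality gives $\delta Z(t_{n+1})\le C\delta Q(w(s))+C\int_{I_n}Q(w)$. Add the bounds for $\theta$ and $\zeta$, and average over $s$.
\end{proof}

Set $\gamma=1/(4C_2)$, $\alpha=\gamma/8$ and $X_n=\|w_n\|^2+\gamma\delta Q_n$. Note that $X_0\le3\rho_A^2$.

\begin{proposition}\label{pathprop}
If $|\xi_n|\le3M$ for all $n$, then $\|w(t)\|\le R$ for all $t\ge0$. Moreover,
\begin{gather}
\sup_{I_n}\|w\|^2\le C(X_n+q_n),\label{sup}\\
e^{2\alpha\mu\delta}X_{n+1}+\frac12\int_{I_n}Q(w)\le(1+Ca_n)X_n+Cq_n+2\mu\int_{I_n}(\xi_n,Aw),\label{step}
\end{gather}
and for $t\in I_n$
\begin{equation}\label{iss}
\|w(t)\|^2\le C\Gamma\Big\{\rho_A^2e^{-\alpha\mu t}+\frac{\mu^2\delta}\nu\sum_{j=0}^ne^{-\alpha\mu\delta(n-j)}|\xi_j|^2\Big\}.
\end{equation}
\end{proposition}

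\begin{proof}
Suppose $\|w\|\le R$ on $[0,t_*]$, where $t_*\in I_n$. Apply Lemma~\ref{energy} with $g=\mu\xi_n$ and use \eqref{dnorm} and \eqref{Jest}. For $t\in[t_n,t_*]$ we obtain
\begin{equation}\label{integrated}
\|w(t)\|^2+\int_{t_n}^tQ(w)\le\|w_n\|^2+C\kappa\delta Q_n+Cq_n+a_n\sup_{[t_n,t_*]}\|w\|^2+2\mu\int_{t_n}^t(\xi_n,Aw).
\end{equation}
Estimate the last term by \eqref{young}. Since $a_n\le1/4$, the supremum can be absorbed, which proves \eqref{sup} on $[t_n,t_*]$.

If $t_*=t_{n+1}$, insert \eqref{sup} into \eqref{integrated} and bound half of $\int Q(w)$ from below by Lemma~\ref{sample}. Provided $C\kappa\le\gamma$, this gives
$$
X_{n+1}+\gamma\delta Q_{n+1}+\frac12\int_{I_n}Q(w)\le(1+Ca_n)X_n+Cq_n+2\mu\int_{I_n}(\xi_n,Aw).
$$
Now $\mu X_{n+1}\le2Q_{n+1}$, so the first two terms add up to at least $(1+4\alpha\mu\delta)X_{n+1}$. This proves \eqref{step} on every complete interval before $t_*$.

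Let $\vartheta_n=e^{-2\alpha\mu\delta}(1+Ca_n)$, with the constant $C$ from \eqref{step}. Take $C_*=CC_1$ and $\kappa\le\alpha/C_*$. Then \eqref{aint} implies
\begin{equation}\label{product}
\vartheta_j\vartheta_{j+1}\cdots\vartheta_{n-1}\le\Gamma e^{-\alpha\mu\delta(n-j)}.
\end{equation}
Since $2\mu(\xi_j,Aw)\le\frac12Q(w)+2\mu^2|\xi_j|^2/\nu$, inequality \eqref{step} yields $X_{j+1}\le\vartheta_jX_j+C\mu^2\delta|\xi_j|^2/\nu$ for $j<n$. Iterating and using \eqref{sup} proves \eqref{iss} up to time $t_*$. By \eqref{Hc} it follows that
$$
\|w(t_*)\|^2\le C\Gamma(\rho_A^2+\mu M^2/\nu)\le C\kappa R^2<R^2.
$$
As $\|w(0)\|<R$ and $w$ is continuous in $V$, the norm $\|w\|$ never reaches $R$. All the estimates therefore hold for all time.
\end{proof}

If the errors are bounded by $M$, no observation is discarded. In that case \eqref{iss} extends the pathwise bound of \cite{FMT} to type-II interpolants on the torus.

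\section{Bounds on the Expectation}\label{expect}

We begin with the effect of discarding outliers. Write $p_M=\Prob\{|\eta|>M\}$.

\begin{lemma}\label{noise}
For any noise, $|\xi_n|\le\min\{|\eta_n|,3M\}$, and $\xi_n=\eta_n$ whenever $|\eta_n|\le M$. For Gaussian noise,
$$
\E|\xi_n|_\delta^2\le\E|\eta|_\delta^2+\rho^2p_M\words{and}|\E\xi_n|^2\le20\rho^2p_M.
$$
\end{lemma}

\begin{proof}
Let $y=J_hU(t_n)$, $Y=y+\eta_n$ and $O=\{|Y|>2M\}$. Recall that $|y|\le\rho\le M$. Off $O$ we have $\xi_n=\eta_n$ and $|\eta_n|\le3M$. On $O$ we have $\xi_n=-y$ and $|\eta_n|>M\ge|y|$. This proves everything but the last inequality.

Since $\xi_n=\eta_n-Y{\bf 1}_O$, we have $\E\xi_n=-\E[Y{\bf 1}_O]$. In an orthonormal basis that diagonalizes the covariance, $Y_i=y_i+s_iZ_i$ with independent standard normal $Z_i$ and $s_i\ge0$. We claim that
$$
|\E[Y_i{\bf 1}_O]|\le|y_i|\,\E\big[(1+|Z_i|)^2{\bf 1}_O\big].
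$$
If $s_i\le|y_i|$, this follows from $|Y_i|\le|y_i|(1+|Z_i|)$. If $s_i>|y_i|$, condition on the absolute values of all the coordinates of $Y$, which determine $O$. The conditional mean of $Y_i$ is $|Y_i|\tanh(y_i|Y_i|/s_i^2)$. Its modulus is at most $|y_i|Y_i^2/s_i^2\le|y_i|(1+|Z_i|)^2$, which proves the claim.

As $\E(1+|Z_i|)^4\le20$ and $\Prob(O)\le p_M$, the Cauchy--Schwarz inequality gives $|\E[Y_i{\bf 1}_O]|^2\le20y_i^2p_M$. Sum over $i$.
\end{proof}

Proposition~\ref{pathprop} thus applies to every realization of the noise. To exploit cancellation in the last term of \eqref{step}, we compare $u$ with a solution that has not seen $\xi_n$.

\begin{lemma}\label{last}
Let $\tilde w$ solve \eqref{weq} on $I_n$ with $\tilde w(t_n)=w_n$ and with $\xi_n$ replaced by $0$. Then $y=w-\tilde w$ satisfies
$$
\frac1\delta\int_{I_n}\|y\|_\delta^2\le Cq_n+C\kappa\int_{I_n}Q(w).
$$
\end{lemma}

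\begin{proof}
With $\tilde u=U+\tilde w$ we have
$$
\frac{dy}{dt}+\nu Ay+B(\tilde u,y)+B(y,u)=\mu\xi_n,\qquad y(t_n)=0.
$$
Pairing with $y$ and using $|(B(y,u),y)|\le CR|y|\|y\|$ gives $d|y|^2/dt\le C|y|^2/\delta+\mu^2\delta|\xi_n|^2$. Hence $|y|\le C\mu\delta M$ on $I_n$.

Now pair with $Ay$. With $\zeta=\curl y$ and $\omega=\curl w$, the nonlinear terms equal $(y\cdot\nabla\Omega,\zeta)-(\omega y,\nabla\zeta)$. By Agmon's inequality their modulus is at most
$$
C\rho_A|Ay|\|y\|+C|y|^{1/2}|Ay|^{3/2}\|w\|\le\frac\nu4|Ay|^2+\frac{C\rho_A^2}\nu\|y\|^2+\frac C{\nu^3}|y|^2\|w\|^4.
$$
By \eqref{small} and $\|w\|\le R$,
$$
\frac{|y|^2\|w\|^4}{\nu^3}\le C\kappa\,\frac{\mu\delta M^2}{\nu^2}\,\mu\|w\|^2\le C\kappa Q(w).
$$
Together with \eqref{young} this yields
$$
\frac{d\|y\|^2}{dt}+\nu|Ay|^2\le\frac C\delta\big(\|y\|^2+q_n\big)+C\kappa Q(w).
$$
Gronwall's inequality bounds both $\sup_{I_n}\|y\|^2$ and $\nu\int_{I_n}|Ay|^2$ as required.
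\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking expectations in \eqref{iss} and using $|\xi_j|\le|\eta_j|$ proves \eqref{nolog} for an arbitrary noise sequence.

For \eqref{mainbound}, put $b_n=\E\xi_n$ and $s^2=\E|\eta|_\delta^2+\rho^2p_M$. By Proposition~\ref{pathprop} and Lemma~\ref{last}, all the time integrals below are bounded random variables. The function $\tilde w$ depends only on $\eta_0,\dots,\eta_{n-1}$, so it is independent of $\xi_n$. Therefore
$$
\E\int_{I_n}(\xi_n,Aw)=\E\int_{I_n}(b_n,Aw)+\E\int_{I_n}(\xi_n-b_n,Ay).
$$
For the first term use $2\mu(b_n,Aw)\le\frac14Q(w)+4\mu^2|b_n|^2/\nu$. For the second use \eqref{young}, Lemma~\ref{last} and $\E|\xi_n-b_n|_\delta^2\le\E|\xi_n|_\delta^2$. By Lemma~\ref{noise} we obtain
$$
2\mu\,\E\int_{I_n}(\xi_n,Aw)\le\Big(\frac14+C\kappa\Big)\E\int_{I_n}Q(w)+\frac{C\mu^2\delta}\nu s^2.
$$
For small $\kappa$ the integral on the right is absorbed by the left side of \eqref{step}. This leaves
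$$
\E X_{n+1}\le\vartheta_n\E X_n+C\mu^2\delta s^2/\nu.
$$
By \eqref{product}, $\E X_n\le C\Gamma(\rho_A^2e^{-\alpha\mu t_n}+\mu s^2/\nu)$. Now \eqref{sup} gives \eqref{mainbound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Chebyshev's inequality gives $\rho^2p_M\le4\rho_A^2\sigma^2/M_\delta^2\le C_0\delta\sigma^2$. The first assertion then follows from \eqref{mainbound} and \eqref{dnorm}. For the second, the inequality
\begin{equation}\label{filter}
|\Phi-P_\lambda J_h\Phi|^2\le\lambda^{-1}\|\Phi\|^2+|\Phi-J_h\Phi|^2
\end{equation}
shows that $P_\lambda J_h$ satisfies \eqref{Hb}, and the filtered noise has $\E\|P_\lambda\eta\|^2\le\lambda\sigma^2$.
\end{proof}

When $\eta$ is not $V$-valued, $\E|\eta|_\delta^2$ decays more slowly than $\delta$. We recover the rate $\delta$ by subtracting the linear response to the noise. As in \cite{CO}, we work on a window of consecutive observations whose errors are not too large.

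\begin{proof}[Proof of the upper bound in Theorem~\ref{exact}]
We may assume $\sigma>0$. Put
$$
\ell=\log\frac1{\nu\delta},\qquad m=8\varepsilon_0M\ell^{-1/2}\words{and}x=\frac{m^2}{4\sigma^2}.
$$
Then $m\le M$ if $c$ is small, and the hypothesis on $\sigma$ gives $x\ge16\ell$.

Let $z(0)=0$ and $dz/dt+(\nu A+\mu)z=\mu\eta_j$ on $I_j$. The $k$th Fourier coefficient of $z(t)$ is $\mu\sum_j\beta_j\hat\eta_j(k)$, where $\beta_j$ is the integral of $e^{-(\nu|k|^2+\mu)(t-s)}$ over $s\in I_j\cap[0,t]$. Since
$$
\sum_j\beta_j^2\le\min\Big\{\frac{\delta}{2\nu|k|^2},\ \frac1{\nu^2|k|^4}\Big\},
$$
we have
\begin{equation}\label{zest}
\E\|z(t)\|_\delta^2\le\frac{2\mu^2\delta}\nu\sigma^2\words{and}\sup_{I_j}\|z\|_\delta\le\|z(t_j)\|_\delta+\mu\Big(\frac{2\delta}\nu\Big)^{1/2}|\eta_j|.
\end{equation}
Call the step $j$ {\it good\/} if $|\eta_j|\le m$ and $\|z(t_j)\|_\delta\le\mu(2\delta/\nu)^{1/2}m$. By \eqref{tail}, a step fails to be good with probability at most $3e^{-x}$. On a good step $\xi_j=\eta_j$. Moreover, \eqref{BG} with $K=1/(\nu\delta)$ and \eqref{small} give
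$$
\|z\|+\|z\|_{L^\infty}\le C\ell^{1/2}\|z\|_\delta\le C\varepsilon_0\kappa(\mu\nu)^{1/2}\le\kappa\nu\words{on}I_j,
$$
provided the constant $c$ in $\varepsilon_0$ is small.

On a good step, $v=w-z$ therefore satisfies the hypotheses of Lemma~\ref{energy} with
$$
g=\mu z-\mu J_hz(t_j)-B(U+v,z)-B(z,U+v)-B(z,z).
$$
Since $J_h$ is of type I, $|J_h\Phi|\le2\|\Phi\|$. By \eqref{Best},
$$
|g|\le C_0\big(\|z\|+\|z(t_j)\|\big)+C\kappa\nu|Av|.
$$
Lemma~\ref{energy} gives
$$
\frac{d\|v\|^2}{dt}+\Big(\frac\mu2-a\Big)\|v\|^2+\frac12Q(v)\le r+\frac4\nu|g|^2.
$$
The integrating factor $\exp\int_{t_j}^t(\mu/2-a)$ lies in $[1/2,2]$ on $I_j$. After integration, the terms $C\kappa\int Q(v)$ coming from $r$ and $g$ are thus absorbed on the left. Using the type-I form of \eqref{Jest}, we find for $t\in I_j$ that
$$
\|v(t)\|^2\le\exp\Big(\int_{t_j}^t(a-\mu/2)\Big)\Big\{(1+C\kappa\mu\delta)\|v(t_j)\|^2+C_0Z_j\Big\}.
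$$
Here $Z_j=\delta\|z(t_j)\|^2+\int_{I_j}\|z\|^2$, and $\E Z_j\le C_0\delta^2\sigma^2$ by \eqref{zest}.

Let $L=\lceil4\ell/(\mu\delta)\rceil$, let $t\in I_n$ with $n\ge L$, and let $\cal G$ be the event that the steps $n-L,\dots,n$ are all good. On $\cal G$, iteration and \eqref{aint} give
$$
\|v(t)\|^2\le C_0\Big\{\nu\delta\|v(t_{n-L})\|^2+\sum_{j=n-L}^ne^{-\mu\delta(n-j)/4}Z_j\Big\}.
$$
By \eqref{nolog} and \eqref{zest} we have $\limsup\E\|v\|^2\le C_0\sigma^2$. Hence $\limsup\E[\|w\|^2{\bf 1}_{\cal G}]\le C_0\delta\sigma^2$.

On the complement use \eqref{iss} with $|\xi_j|\le3M$. Since $M^2=x\ell\sigma^2/(16\varepsilon_0^2)$ and $xe^{-x}\le Ce^{-x/2}\le C(\nu\delta)^8$,
$$
\limsup_{t\to\infty}\E[\|w\|^2{\bf 1}_{{\cal G}^c}]\le C_0M^2(L+1)e^{-x}\le C_0\sigma^2\ell(L+1)(\nu\delta)^8\le C_0\delta\sigma^2.
$$
Adding the two contributions finishes the proof.
\end{proof}

\section{Comparison with Lower Bounds}\label{lower}

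In this section we show that the rate $\delta\sigma^2$ cannot be improved, first for the nudging method and then for any method. We end with some concluding remarks.

\begin{proof}[Proof of the lower bound in Theorem~\ref{exact}]
Let $s^2=\E(\eta,\phi)^2$ and $e_\infty=\limsup\E\|w\|^2$, and now put $L=\lceil1/(\mu\delta)\rceil$. Pair \eqref{weq} with $\phi$ and integrate over $[t_n,t_{n+L}]$. With sums over $n\le j<n+L$, this gives
$$
\mu\delta\Big|\sum(\xi_j,\phi)\Big|\le|w_n|+|w_{n+L}|+2\mu\delta\sum\|w_j\|+C_\phi\int_{t_n}^{t_{n+L}}\big(\|w\|+\|w\|^2\big).
$$
The upper bound already proved and \eqref{small} show that $e_\infty\le C_0$. So the expectation of the right side has limit superior at most $C_\phi e_\infty^{1/2}$, after enlarging $C_\phi$.

The Gaussian sum $\sum(\eta_j,\phi)$ has modulus at least $sL^{1/2}$ with probability greater than $0.3$. By \eqref{tail} it differs from $\sum(\xi_j,\phi)$ with probability at most $\sqrt2L(\nu\delta)^{16}\le0.1$. The left side therefore has expectation at least $\mu\delta sL^{1/2}/5\ge(\mu\delta)^{1/2}s/5$. Thus $e_\infty\ge c_\phi\delta s^2$.
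\end{proof}

To compare different methods we must specify the raw data. Divide $\T$ into $N$ equal squares $K_i$ of side $h=2\pi N^{-1/2}$. Let $m_i(\Phi)$ be the average of $\Phi$ against some probability measure on $K_i$. This covers point values and local averages of any size. The data are
$$
m_i(U(t_n))+\varepsilon Y_{i,n}\words{for}i=1,\dots,N\words{and}n\ge0,
$$
where the $Y_{i,n}$ are independent standard normal vectors in ${\bf R}^2$. The best worst-case error at time $t$ is
$$
{\cal R}(t)=\inf_{\widehat U}\sup_U\E\|\widehat U-U(t)\|^2.
$$
The infimum is over all measurable $V$-valued functions of the data up to time $t$, and the supremum is over all trajectories in $\cal A$.

\begin{theorem}\label{minimax}
Fix $\mu$ satisfying \eqref{Ha}. Let $N\ge C\mu/(\kappa\nu)$, $\delta\le\delta_0$ and $\varepsilon>0$. Then
$$
\limsup_{t\to\infty}{\cal R}(t)\le C_0\min\{1,\delta\varepsilon^2/N\}.
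$$
This bound is achieved by the modified nudging method, followed by projection onto the ball $\{\|v\|\le\nu G\}$. If \eqref{nsf} has a linearly unstable steady state, then
$$
{\cal R}(t)\ge c_0\min\{1,\delta\varepsilon^2/N\}\words{for all}t\ge0.
$$
\end{theorem}

Some instability is needed, since ${\cal R}=0$ when $\cal A$ is a point. The hypothesis holds for the Kolmogorov forces $f=(F\sin kx_2,0)$ with $k\ge2$ and $F$ large \cite{MS,Yud}.

\begin{proof}
Use the interpolant of Lemma~\ref{nodal} and take $M=M_\delta$. The bound \eqref{mainbound} is uniform in $U$. As in Corollary~\ref{cor}, it gives $\limsup_t\sup_U\E\|U-u\|^2\le C_0\delta\varepsilon^2/N$. Projection onto a ball containing $\cal A$ does not increase the error and keeps it below $2\nu G$. This proves the upper bound.

For the lower bound we combine the usual construction of an unstable manifold \cite{Hen} with Le Cam's two-point method \cite{Tsy}. Let $U_*$ be the unstable steady state and ${\cal L}=-\nu A-B(U_*,\cdot)-B(\cdot,U_*)$. This operator has domain $\DA$ and compact resolvent, and it generates an analytic semigroup. Let $\beta>0$ be the largest real part of an eigenvalue. Then
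$$
|Ae^{\tau\cal L}v|\le C_0\tau^{-1/2}e^{3\beta\tau/2}\|v\|\words{for}\tau>0.
$$
A corresponding eigenfunction gives a real solution of $dW_0/ds={\cal L}W_0$ for which $\|W_0(s)\|$ and $|AW_0(s)|$ are both comparable to $e^{\beta s}$. Since $\|B(v,v')\|\le C|Av||Av'|$, the equation
$$
W(s)=W_0(s)-\int_{-\infty}^se^{(s-\tau)\cal L}B(W,W)(\tau)\,d\tau
$$
can be solved by contraction in the norm $\sup_{s\le s_0}e^{-\beta s}|AW(s)|$ when $s_0$ is sufficiently negative. The integral term is $O(e^{2\beta s})$ in $\DA$. After a shift in time we therefore have
$$
c_0e^{\beta s}\le\|W(s)\|\le|AW(s)|\le C_0e^{\beta s}\words{for}s\le0.
$$
The solution $U_*+W$ extends to a complete bounded trajectory, so it lies in $\cal A$.

Given $t\ge0$ and $s_1\le0$, consider the two trajectories $U_*$ and $U_*+W(\cdot-t+s_1)$. Since $|m_i(W)|\le C|AW|$, the Kullback--Leibler divergence between the two laws of the data up to time $t$ is
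$$
\frac1{2\varepsilon^2}\sum_{t_n\le t}\sum_{i=1}^N\big|m_i\big(W(t_n-t+s_1)\big)\big|^2\le\frac{C_0N}{\delta\varepsilon^2}e^{2\beta s_1}.
$$
Choose $e^{2\beta s_1}=c_0\min\{1,\delta\varepsilon^2/N\}$ with $c_0$ so small that this is at most $1/2$. By Pinsker's inequality the two densities $p_0$ and $p_1$ satisfy $\int\min\{p_0,p_1\}\ge1/2$. For any $\widehat U$,
$$
\|\widehat U-U_*\|^2+\|\widehat U-U_*-W(s_1)\|^2\ge\tfrac12\|W(s_1)\|^2.
$$
Integrating against $\min\{p_0,p_1\}$ shows that one of the two expected errors is at least $\|W(s_1)\|^2/8$.
\end{proof}

The simulations in \cite{CO} show an error proportional to $\sigma^2$, with no visible logarithm. Theorem~\ref{exact} agrees with this, although the parameters of those simulations lie outside our admissible range.

Two questions remain open. First, we have not shown that outlier removal can be omitted altogether. By \eqref{tail}, the method with threshold $M_\delta$ agrees on $[0,T]$ with the unmodified method of \cite{FMT}, except with probability at most $\sqrt2(1+T/\delta)\exp(-c_0/(\delta\sigma^2))$. This does not bound the expected error of the unmodified method over infinite time. Second, for unfiltered noise that is not $V$-valued, we have proved the rate $\delta\sigma^2$ only under the hypotheses of Theorem~\ref{exact}. In the remaining cases our bound is \eqref{mainbound}.

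\appendix
\section{Point Values and Local Averages}\label{sensors}

Here we check that the measurements of Section~\ref{lower} fit our hypotheses. The approximation property is of a familiar kind; see \cite{JT,AOT,COT}. Let $\chi_i$ be the characteristic function of $K_i$, let $\lambda=2\mu/(\kappa\nu)$, and set
$$
J_h\Phi=P_\lambda P_H\sum_{i=1}^Nm_i(\Phi)\chi_i\words{and}\eta_n=\varepsilon P_\lambda P_H\sum_{i=1}^NY_{i,n}\chi_i.
$$
Then $J_hU(t_n)+\eta_n$ is a function of the data.

\begin{lemma}\label{nodal}
If $N\ge C\mu/(\kappa\nu)$, then $J_h$ is a type-II interpolant observable satisfying \eqref{Hb}, and $\E\|\eta_n\|^2\le C\lambda^2\varepsilon^2/N$.
\end{lemma}

\begin{proof}
On the unit square, the Sobolev and Poincar\'e inequalities bound the oscillation of $\Phi$ by $C(\|\nabla\Phi\|_{L^2}+\|\nabla^2\Phi\|_{L^2})$. By scaling,
$$
\|\Phi-m_i(\Phi)\|_{L^2(K_i)}^2\le Ch^2\|\nabla\Phi\|_{L^2(K_i)}^2+Ch^4\|\nabla^2\Phi\|_{L^2(K_i)}^2.
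$$
Summing over $i$ and using \eqref{filter} gives
$$
|\Phi-J_h\Phi|^2\le(\lambda^{-1}+Ch^2)\|\Phi\|^2+Ch^4|A\Phi|^2.
$$
Since $h^2=4\pi^2/N$, condition \eqref{Hb} follows. Finally, there are at most $C\lambda$ modes with $|k|^2\le\lambda$, and each Fourier coefficient of $\chi_i$ is at most $Ch^2$ in modulus. By independence, $\E\|\eta_n\|^2\le C\varepsilon^2N\lambda^2h^4\le C\lambda^2\varepsilon^2/N$.
\end{proof}

\end{document}
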